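\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{xcolor}
\usepackage{mdframed}
\usepackage[colorlinks,citecolor=blue,linkcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{result}[theorem]{Result}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newmdenv[hidealllines=true,backgroundcolor=gray!15,skipabove=8pt,skipbelow=8pt]{shadedbox}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bw}{\overline{w}}
\newcommand{\by}{\overline{y}}
\newcommand{\bY}{\overline{Y}}

\title{Online Edge Coloring: A Short Proof of the Sharp Thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Blikstad, Svensson, Vintan and Wajc [FOCS'25] showed that an $n$-vertex graph of maximum degree $\Delta$ can be edge-colored online with $(1+o(1))\Delta$ colors, deterministically if $\Delta=\omega(\log n)$ and with randomization if $\Delta=\omega(\sqrt{\log n})$. Both thresholds are best possible. Their proof uses two algorithms and several families of martingales.

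\smallskip

We derive both theorems, with slightly better error terms, from one algorithm and one application of Azuma's inequality. The algorithm keeps a weight for each vertex and color. Azuma's inequality shows that the weights around any fixed neighborhood are balanced, except with probability $\exp(-\Omega(\eps^{14}\Delta^2))$. A short deterministic argument then shows that every balanced execution uses at most $(1+10\eps)\Delta$ colors. The two thresholds come from two union bounds: an adaptive adversary has $n^{O(\Delta)}$ neighborhoods to choose from, while an oblivious one commits to $n$ of them.
\end{abstract}

\section{Introduction}

An online edge coloring algorithm sees the edges of an $n$-vertex graph of maximum degree $\Delta$ one at a time. It must give each edge a permanent color, different from those of the earlier edges that it touches. With the whole graph in hand, $\Delta+1$ colors are enough~\cite{Viz64}. Online, the greedy algorithm gets by with $2\Delta-1$.

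Bar-Noy, Motwani and Naor~\cite{BMN92} proved that greedy cannot be improved for small degrees: up to $\Theta(\log n)$ for deterministic algorithms, and up to $\Theta(\sqrt{\log n})$ for randomized ones. They conjectured that randomization achieves $(1+o(1))\Delta$ colors once $\Delta=\omega(\log n)$. After progress for random arrival orders~\cite{AMSZ03,BGW21}, vertex arrivals~\cite{CPW19,SW21} and edge arrivals~\cite{KLSST22}, the conjecture was proved in~\cite{BSVW24}. Deterministic algorithms that beat greedy followed, for dense graphs~\cite{DGS25} and for bipartite graphs under one-sided vertex arrivals~\cite{BSVW25a}.

Blikstad, Svensson, Vintan and Wajc~\cite{BSVW25b} then matched both lower bounds of~\cite{BMN92}. They obtained
\begin{equation}\label{eq:known}
\Delta+O(\Delta^{15/16}\log^{1/16}n)\qquad\text{and}\qquad \Delta+O(\Delta^{15/16}\log^{1/32}n)
\end{equation}
colors, deterministically and with randomization, respectively. The first bound rests on three families of (super)martingales and a Chernoff bound. The second requires a modified algorithm with special rules for ``bad'' and ``dangerous'' vertices, and further concentration arguments over decompositions into matchings. A later distributed algorithm~\cite{BMV26} builds on this second algorithm and its martingales. We know of no simpler published proof of either bound.

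\subsection{Our Results}

We give one short proof of both bounds. For deterministic algorithms it yields the following.

\begin{shadedbox}
\begin{result}[Deterministic; see Theorem~\ref{thm:det}]\label{res:det}
Given $n$ and $\Delta$, a deterministic online algorithm can edge-color with $\Delta+20\,\Delta^{13/14}\log^{1/14}n$ colors. This is $(1+o(1))\Delta$ when $\Delta=\omega(\log n)$.
\end{result}
\end{shadedbox}

Changing one parameter and one union bound gives the randomized counterpart.

\begin{shadedbox}
\begin{result}[Randomized; see Theorem~\ref{thm:obl}]\label{res:obl}
Given $n$ and $\Delta$, a randomized online algorithm can edge-color with $\Delta+20\,\Delta^{6/7}(\log n+\Delta\log\Delta)^{1/14}$ colors, with high probability. This is $(1+o(1))\Delta$ when $\Delta=\omega(\sqrt{\log n})$.
\end{result}
\end{shadedbox}

These results imply both bounds in~\eqref{eq:known} for all $n$ and $\Delta$, as we check in Sections~\ref{sec:adaptive} and~\ref{sec:oblivious}. The proof is self-contained, and we have not tried to optimize the exponent. As in~\cite{BSVW25b}, the deterministic algorithm comes from a game-tree argument and is not claimed to be efficient.

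\subsection{Technical Overview}

The algorithm of~\cite{BSVW25b} stores a probability for every color and every potential edge. The probabilities of an edge are meant to sum to about $1-\eps$, and with the leftover probability the edge is \emph{marked}, that is, sent to a backup palette. An unlucky vertex can therefore have all of its edges marked, with probability $\exp(-O(\Delta\log(1/\eps)))$. For $\Delta$ near $\sqrt{\log n}$ such vertices do appear, and much of the analysis goes into repairing them.

We store weights at the vertices instead, and we normalize, so that no edge is marked by a coin flip. Apart from a cap on the weights, the algorithm is as follows.

\begin{shadedbox}
Take $q\approx(1+5\eps)\Delta$ colors, and set $w_v(c)=1$ for all vertices $v$ and colors $c$. When $\{u,v\}$ arrives, compute $Z=\sum_c w_u(c)w_v(c)$.
\begin{itemize}
\item If $Z<(1+3\eps)\Delta$, mark the edge.
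\item Otherwise give it color $c$ with probability $p(c)=w_u(c)w_v(c)/Z$. At both endpoints, set the weight of the chosen color to $0$, and divide every other weight by $1-p(c)$.
\end{itemize}
\end{shadedbox}

The cap says that a color whose weight exceeds $1/\eps$ is no longer offered by that vertex. Every weight is then an exact martingale with mean $1$.

For a vertex $u$, form the matrix whose $i$th row is the weight vector of the $i$th neighbor of $u$ at the moment it joins $u$. A sum of entries of this matrix is a martingale with at most $\Delta^2$ steps of size $O(1/\eps)$. Hence the matrix is close to the all-ones matrix in a variant of the cut norm, except with probability $\exp(-\mathrm{poly}(\eps)\Delta^2)$. This is the only probabilistic step.

The rest is deterministic. An unmarked edge $\{u,v\}$ lowers $1/w_u(c)$ by exactly $w_v(c)/Z$. Since the neighbors' weights average out to $1$, most colors that are still free at $u$ have $1/w_u(c)\approx\rho$, where $\rho=1-\sum 1/Z$ and the sum is over the unmarked edges of $u$ so far. If $u$ has $f$ free colors, then most of its edges see $Z\approx f/\rho$. An unmarked edge lowers $f$ by $1$ and $\rho$ by $1/Z\approx\rho/f$, which leaves $f/\rho$ almost unchanged. So $Z$ stays near its initial value $q$ for most edges of $u$, and few are marked. This holds at \emph{every} vertex, so there is nothing to repair.

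\paragraph{What is borrowed.}
Rescaling probabilities so as to preserve their means, under a cap and with a greedy backup, is the approach of~\cite{BSVW24,BSVW25b}. Similar reweighting is familiar from Johansson's coloring of triangle-free graphs (see~\cite{MR02}). Our Lemma~\ref{lem:recip} is a vertex version of the telescoping identity for scaling factors in~\cite{BSVW25b}. Summing martingales over a set of vertices and a set of colors, to get tails of order $\exp(-\mathrm{poly}(\eps)\Delta^2)$ that survive a union bound over neighborhoods, comes from~\cite{BSVW25a} and is also central to~\cite{BSVW25b}. Testing the neighbors of a vertex against its own changing set of free colors appears in~\cite{DGS25}, where the change is handled by splitting time into phases. The cut norm is due to Frieze and Kannan~\cite{FK99}. Our contribution is the normalized sampling rule with vertex weights, together with the deterministic argument showing that a single balance condition suffices.

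\paragraph{Paper outline.}
Section~\ref{sec:prelims} collects definitions and standard tools. Section~\ref{sec:adaptive} presents the algorithm and its analysis, and proves Result~\ref{res:det}. Section~\ref{sec:oblivious} deduces Result~\ref{res:obl} from the same lemmas.

\section{Preliminaries}\label{sec:prelims}

\paragraph{Problem statement.}
The input is a simple graph on a known set $V$ of $n$ vertices, with all degrees at most a known bound $\Delta$, where $1\le\Delta<n$. Edge $e_t$ arrives at time $t$ and is colored at once. We pad the input with idle steps so that it always ends at time $m:=\binom n2$. Logarithms are natural.

The \emph{greedy algorithm} gives each edge the first color not present at either endpoint. On a graph of maximum degree $D\geq1$ it uses at most $2D-1$ colors, since an edge touches at most $2D-2$ others.

\paragraph{Online adversaries.}
An \emph{oblivious} adversary chooses the sequence of edges before the algorithm runs. An \emph{adaptive} adversary chooses $e_t$ after seeing the execution up to time $t-1$. By conditioning on its coins, we take the adversary to be deterministic. We use the following form of a reduction of Ben-David et al.~\cite{BBKTW94}.

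\begin{lemma}\label{lem:derand}
Suppose that, against every adaptive adversary, a randomized online edge coloring algorithm has positive probability of using only colors from $[k]$. Then some deterministic online algorithm always uses only colors from $[k]$.
\end{lemma}
\begin{proof}
Consider the game in which the adversary presents edges, the algorithm colors them properly from $[k]$, and the adversary wins if some edge cannot be colored. The game is finite and has perfect information, so one player has a deterministic winning strategy. A winning strategy for the adversary would force the randomized algorithm out of $[k]$ with probability $1$.
\end{proof}

\subsection{Martingales}

We use Azuma's inequality in the form that allows the step bounds to depend on the past.

\begin{lemma}[Azuma's inequality]\label{lem:azuma}
Let $X_0=0,X_1,\dots,X_m$ be a martingale with $|X_t-X_{t-1}|\le B_t$, where $B_t$ is determined by the history up to time $t-1$. If $\sum_tB_t^2\le\sigma^2$ always, then for all $\lambda>0$,
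\[
\Pr[|X_m|\ge\lambda]\le2\exp\bigl(-\lambda^2/(2\sigma^2)\bigr).
\]
\end{lemma}
\begin{proof}
A mean-zero variable $\xi\in[-B,B]$ has $\E e^{\theta\xi}\le\cosh(\theta B)\le e^{\theta^2B^2/2}$. So $\exp(\theta X_t-\frac{\theta^2}{2}\sum_{j\le t}B_j^2)$ is a supermartingale, and $\E e^{\theta X_m}\le e^{\theta^2\sigma^2/2}$. Apply Markov's inequality with $\theta=\pm\lambda/\sigma^2$.
\end{proof}

\subsection{A Cut Norm with Intervals}

The cut norm of a matrix is the largest absolute sum over a submatrix. We also let each column restrict the sum to an interval of rows.

\begin{definition}[Tests]
A \emph{test} is a set $T=\{(i,c)\in[d]\times[q]: i\in S\cap I_c\}$, where $S\subseteq[d]$ is arbitrary and $I_1,\dots,I_q\subseteq[d]$ are intervals, possibly empty. For $M\in\mathbb R^{d\times q}$, let
\[
\|M\|:=\max_{\text{tests }T}\Bigl|\sum_{(i,c)\in T}M_{ic}\Bigr|.
\]
\end{definition}

This quantity obeys the triangle inequality and is at most $\sum_{i,c}|M_{ic}|$. Call a matrix $b\in[0,1]^{d\times q}$ \emph{unimodal} if $\{i:b_{ic}>\beta\}$ is an interval for every column $c$ and every $\beta\in[0,1]$.

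\begin{fact}\label{fact:norm}
For every $a\in[0,1]^d$ and every unimodal $b\in[0,1]^{d\times q}$,
\[
\textup{(a)}\quad\sum_c\Bigl|\sum_ia_iM_{ic}\Bigr|\le2\|M\|,
\qquad\qquad
\textup{(b)}\quad\sum_i\Bigl|\sum_cb_{ic}M_{ic}\Bigr|\le2\|M\|.
\]
\end{fact}
\begin{proof}
Draw $\alpha,\beta\in[0,1]$ uniformly and independently. The set $\{(i,c):a_i>\alpha,\ b_{ic}>\beta\}$ is a test, and it contains $(i,c)$ with probability $a_ib_{ic}$. Hence $|\sum_{i,c}a_ib_{ic}M_{ic}|\le\|M\|$. For (a), apply this twice, with $b$ the indicator of the columns whose inner sum is positive, and then of those whose inner sum is negative. For (b), do the same with $a$ and the rows.
\end{proof}

\section{Deterministic (via Adaptive) Online Edge Coloring}\label{sec:adaptive}

The goal of this section is the following theorem.

\begin{theorem}\label{thm:det}
For known $n$ and $\Delta$, some deterministic online algorithm edge-colors every input with at most $\Delta+20\,\Delta^{13/14}\log^{1/14}n$ colors.
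\end{theorem}

This gives the first bound in~\eqref{eq:known}. Indeed, put $\eta=(\log n)/\Delta$. If $\eta\le1$, the excess over $\Delta$ is at most $20\Delta\eta^{1/14}\le20\Delta\eta^{1/16}$. If $\eta>1$, greedy already has excess below $\Delta\eta^{1/16}$.

By Lemma~\ref{lem:derand}, it is enough to prove the next statement.

\begin{theorem}\label{thm:adaptive}
For known $n$ and $\Delta$, some randomized online algorithm has the following guarantee against every adaptive adversary. With probability at least $1-n^{-8}$, it uses only the first $\lfloor\Delta+20\,\Delta^{13/14}\log^{1/14}n\rfloor$ colors.
\end{theorem}

\subsection{The Algorithm}

The algorithm takes a parameter $L$, which governs its failure probability. We will use $L=\Delta\log n$ for adaptive adversaries and $L=\log n+\Delta\log\Delta$ for oblivious ones. All lemmas of this section hold for any $L\ge\log2$.

\begin{definition}[Parameters]
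Set $\eps:=2\,(L/\Delta^2)^{1/14}$ and $q:=\lceil(1+5\eps)\Delta\rceil$.
\end{definition}

We aim for $(1+10\eps)\Delta$ colors. If $\eps>1/10$, greedy achieves this and we run it instead. So assume $\eps\le1/10$ from now on. Since $\eps^{14}\Delta^2=2^{14}L\ge1$, we have $\Delta\ge\eps^{-7}$, and hence
\begin{equation}\label{eq:params}
\Delta\ge10^7,\qquad \eps^2\Delta\ge2,\qquad q\le(1+6\eps)\Delta\le2\Delta.
\end{equation}

Each vertex $v$ holds a weight $w_v(c)$ for each color $c\in[q]$. The color $c$ is \emph{free} at $v$ if no edge of $v$ has received it. It is \emph{heavy} at $v$ if $w_v(c)>1/\eps$. The \emph{truncated weight} is
\[
\bw_v(c):=\begin{cases}0&\text{if $c$ is heavy at $v$,}\\ w_v(c)&\text{otherwise.}\end{cases}
\]

\begin{algorithm}[ht]
\caption{Edge Coloring with Vertex Weights}\label{alg}
\begin{algorithmic}[1]
\Statex \textbf{Initialization:} $w_v(c)\gets1$ for all $v\in V$ and $c\in[q]$.
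\For{each arriving edge $\{u,v\}$}
  \State $Z\gets\sum_{c\in[q]}\bw_u(c)\,\bw_v(c)$.
  \If{$Z<(1+3\eps)\Delta$}
    \State \emph{Mark} the edge and color it greedily from the backup palette $\{q+1,q+2,\dots\}$.
  \Else
    \State $p(c)\gets\bw_u(c)\,\bw_v(c)/Z$ for all $c\in[q]$.
    \State Draw a color $K$ from the distribution $p$ and give it to the edge.
    \For{$z\in\{u,v\}$}
      \State $w_z(K)\gets0$, and $w_z(c)\gets w_z(c)/(1-p(c))$ for all $c\ne K$.
    \EndFor
  \EndIf
\EndFor
\end{algorithmic}
\end{algorithm}

We write $w_v^{(t)}$ for the weight vector of $v$ after time $t$.

\begin{lemma}\label{lem:basic}
Algorithm~\ref{alg} always produces a proper edge coloring. Moreover, for every vertex $v$ and color $c\in[q]$:
\begin{enumerate}
\item[\textup{(i)}] $w_v(c)\in[1,2/\eps]$ while $c$ is free at $v$, and $w_v(c)=0$ afterwards.
\item[\textup{(ii)}] Once $c$ is heavy at $v$, it stays heavy. The truncated weight $\bw_v(c)$ is nondecreasing until it drops to $0$, if it ever does, and it then stays at $0$.
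\item[\textup{(iii)}] The sequence $w_v^{(t)}(c)$ is a martingale, even against an adaptive adversary.
\item[\textup{(iv)}] The vector $w_v$ changes only when an edge of $v$ arrives, and then by at most $3/\eps$ in $\ell_1$ norm.
\end{enumerate}
\end{lemma}
\begin{proof}
By~\eqref{eq:params}, every sampling probability satisfies $p(c)\le1/(\eps^2\Delta)\le1/2$. At an endpoint $v$, the weight $w_v(c)$ changes only if $p(c)>0$, which requires $0<w_v(c)\le1/\eps$. It then either becomes $0$, if $c$ is chosen, or grows by a factor of at most $2$. This gives (i) and (ii). In particular, only colors free at both endpoints are drawn, so the coloring is proper.

The history determines the next edge, whether it is marked, and $p$. For an endpoint $v$ of an unmarked edge, the expected new weight is $(1-p(c))\cdot w_v(c)/(1-p(c))=w_v(c)$, proving (iii). The $\ell_1$ change is
\[
w_v(K)+\sum_{c\ne K}w_v(c)\frac{p(c)}{1-p(c)}\le\frac1\eps+\frac2\eps\sum_cp(c)=\frac3\eps,
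\]
proving (iv).
\end{proof}

\subsection{Analysis}

\paragraph{Analysis Overview.}
We define one condition, balance, on the weights that a vertex sees at its neighbors. One lemma shows that it is very unlikely to fail. A second shows that it forces every vertex to have few marked edges.

\begin{definition}[Balanced Neighborhoods]
A \emph{potential neighborhood} is a list $N=((v_1,t_1),\dots,(v_d,t_d))$ with $1\le d\le\Delta$, distinct vertices $v_i$, and times $t_i\in[m]$. Let $Y_N$ be the $d\times q$ matrix whose $i$th row is $w_{v_i}^{(t_i-1)}$, and let $J$ be the all-ones matrix of the same size. We call $N$ \emph{balanced} if
\[
\|Y_N-J\|\le\eps^6\Delta^2/5.
\]
The \emph{neighborhood} of a non-isolated vertex $u$ lists its neighbors $v_i$ in order of arrival, with $t_i$ the arrival time of $\{u,v_i\}$. An execution is \emph{balanced} if all these neighborhoods are balanced.
\end{definition}

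\begin{lemma}[Balance Lemma]\label{lem:balance}
Against any adversary, each fixed potential neighborhood is unbalanced with probability at most $2\Delta^{5\Delta}e^{-9L}$.
\end{lemma}

\begin{lemma}[Few Marked Edges Lemma]\label{lem:marked}
In a balanced execution, each vertex has at most $2\eps\Delta$ marked edges. Consequently, no color larger than $(1+10\eps)\Delta$ is used.
\end{lemma}

We prove these lemmas in Sections~\ref{sec:balance} and~\ref{sec:marked}. Given them, only a union bound remains.

\begin{proof}[Proof of Theorem~\ref{thm:adaptive}]
Take $L=\Delta\log n$, so that $10\eps\Delta=20\,\Delta^{13/14}\log^{1/14}n$. There are at most $\sum_{d=1}^\Delta(n^3/2)^d\le n^{3\Delta}$ potential neighborhoods. By Lemma~\ref{lem:balance} and $\Delta<n$, the probability that any of them is unbalanced is at most
\[
n^{3\Delta}\cdot2n^{5\Delta}\cdot n^{-9\Delta}=2n^{-\Delta}\le n^{-8}.
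\]
Outside this event the execution is balanced, whichever neighborhoods the adversary creates, and Lemma~\ref{lem:marked} applies.
\end{proof}

\subsection{Concentration: Proof of Lemma~\ref{lem:balance}}\label{sec:balance}

\begin{proof}
Fix $N=((v_1,t_1),\dots,(v_d,t_d))$ and a test $T$, and define
\[
X_t:=\sum_{(i,c)\in T}\Bigl(w_{v_i}^{(\min\{t,\,t_i-1\})}(c)-1\Bigr).
\]
By Lemma~\ref{lem:basic}(iii) this is a martingale. It starts at $X_0=0$ and ends at $X_m=\sum_{(i,c)\in T}(Y_N-J)_{ic}$.

The $v_i$ are distinct, so an edge affects at most two rows. By Lemma~\ref{lem:basic}(iv), we may take $B_t=6/\eps$ if $e_t$ touches some $v_i$, and $B_t=0$ otherwise. At most $\Delta^2$ edges touch the $v_i$, so $\sum_tB_t^2\le36\Delta^2/\eps^2$. Lemma~\ref{lem:azuma} gives
\[
\Pr\bigl[|X_m|\ge\eps^6\Delta^2/5\bigr]\le2\exp\Bigl(-\frac{\eps^{14}\Delta^2}{1800}\Bigr)=2\exp\Bigl(-\frac{2^{14}L}{1800}\Bigr)\le2e^{-9L}.
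\]
There are at most $\Delta^2$ intervals in $[d]$, hence at most $2^\Delta(\Delta^2)^q\le\Delta^{5\Delta}$ tests. A union bound over them completes the proof.
\end{proof}

\subsection{Few Marked Edges: Proof of Lemma~\ref{lem:marked}}\label{sec:marked}

Fix a balanced execution. No probability is used in this subsection.

\subsubsection{Setup}

Let $u$ be a vertex with edges $\{u,v_1\},\dots,\{u,v_d\}$ in order of arrival. By \emph{stage $i$} we mean the moment just before the $i$th of these edges arrives. Stage $d+1$ is the end of the execution. For $i\in[d]$, let
\[
x_i:=\bw_u,\qquad y_i:=w_{v_i},\qquad \by_i:=\bw_{v_i}\qquad\text{at stage $i$.}
\]
Let $Y$ and $\bY$ be the matrices with rows $y_i$ and $\by_i$. Balance says that $\|Y-J\|\le\eps^6\Delta^2/5$.

For the $i$th edge, the algorithm computes $Z_i:=\sum_cx_i(c)\,\by_i(c)$. Put $s_i:=0$ if this edge is marked, and $s_i:=1/Z_i$ otherwise. For $i\in[d+1]$, define
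\[
r_i(c):=1-\sum_{j<i}s_j\,\by_j(c),\qquad\qquad \rho_i:=1-\sum_{j<i}s_j.
\]
The marking rule ensures $s_j\le1/((1+3\eps)\Delta)$. Therefore
\begin{equation}\label{eq:rho}
0\le\Delta s_j\le1\qquad\text{and}\qquad\rho_i\ge\frac{3\eps}{1+3\eps}\ge2\eps.
\end{equation}

\begin{lemma}\label{lem:recip}
Let $c$ be free at $u$ at stage $i\in[d+1]$. If $c$ is not heavy at that stage, then $w_u(c)=1/r_i(c)$ and $r_i(c)\ge\eps$. If $c$ is heavy, then $r_i(c)<\eps$.
\end{lemma}
\begin{proof}
Initially $1/w_u(c)=1=r_1(c)$. Suppose $c$ is not heavy at stage $j<i$. Then the $j$th edge multiplies $1/w_u(c)$ by $1-s_jw_u(c)\by_j(c)$, which is to say that it subtracts $s_j\by_j(c)$. So $1/w_u(c)=r_j(c)$ at every stage $j\le i$ up to and including the first one at which $c$ is heavy. At such a stage $r_j(c)<\eps$. From then on $c$ stays heavy and $r_j(c)$ does not increase.
\end{proof}

\subsubsection{Few Heavy Colors}

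We first show that truncation hardly disturbs the balance.

\begin{lemma}\label{lem:heavy}
For every non-isolated vertex $u$, at most $\frac25\eps^5\Delta$ colors are ever heavy at $u$, and $\|\bY-J\|\le\eps^4\Delta^2$.
\end{lemma}
\begin{proof}
Let $H$ be the set of colors that are ever heavy at $u$. They are all heavy at stage $d+1$. By Lemma~\ref{lem:recip} and~\eqref{eq:rho}, each $c\in H$ satisfies
\[
\sum_{i=1}^ds_i\,(y_i(c)-1)\ \ge\ \sum_{i=1}^ds_i\,(\by_i(c)-1)\ =\ \rho_{d+1}-r_{d+1}(c)\ >\ \eps.
\]
Fact~\ref{fact:norm}(a) with $a_i=\Delta s_i$ gives $\eps\Delta|H|\le2\|Y-J\|\le\frac25\eps^6\Delta^2$, which is the first claim.

The first claim holds at every vertex, and in particular at each $v_i$. So each row of $Y-\bY$ has at most $\frac25\eps^5\Delta$ nonzero entries, each at most $2/\eps$ by Lemma~\ref{lem:basic}(i). Hence
\[
\|\bY-J\|\le\|Y-J\|+\Delta\cdot\tfrac25\eps^5\Delta\cdot\tfrac2\eps\le\tfrac15\eps^6\Delta^2+\tfrac45\eps^4\Delta^2\le\eps^4\Delta^2.\qedhere
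\]
\end{proof}

\subsubsection{Tracking the Normalizer}

Let $f_i$ be the number of colors in $[q]$ that are free at $u$ at stage $i$, and set $\mu_i:=f_i/\rho_i$. We show that $Z_i$ is close to $\mu_i$ on average, and then that $\mu_i$ stays close to $q$.

\begin{lemma}\label{lem:track}
$\sum_{i=1}^d|Z_i-\mu_i|\le2\eps^2\Delta^2$.
\end{lemma}
\begin{proof}
We compare both $Z_i$ and $\mu_i$ with $\sum_cx_i(c)$. The matrix $b_{ic}=\eps x_i(c)$ has entries in $[0,1]$ and is unimodal by Lemma~\ref{lem:basic}(ii). So Fact~\ref{fact:norm}(b) and Lemma~\ref{lem:heavy} give
\begin{equation}\label{eq:first}
\sum_i\Bigl|Z_i-\sum_cx_i(c)\Bigr|=\sum_i\Bigl|\sum_cx_i(c)\,(\by_i(c)-1)\Bigr|\le\frac2\eps\cdot\eps^4\Delta^2\le\eps^2\Delta^2.
\end{equation}

Now fix $i\in[d]$. Colors that are not free at stage $i$ have $x_i(c)=0$. We claim that each free color satisfies
\[
\Bigl|x_i(c)-\frac1{\rho_i}\Bigr|\le\frac{|r_i(c)-\rho_i|}{2\eps^2}.
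\]
Recall that $\rho_i\ge2\eps$. If $c$ is not heavy, then $x_i(c)=1/r_i(c)$ with $r_i(c)\ge\eps$, and the claim follows. If $c$ is heavy, then $x_i(c)=0$ and $r_i(c)<\eps$, so the left side is at most $1/(2\eps)$ and the right side is at least $1/(2\eps)$.

Sum the claim over the $f_i$ free colors. Fact~\ref{fact:norm}(a), with $a_j=\Delta s_j$ for $j<i$ and $a_j=0$ otherwise, gives
\begin{equation}\label{eq:second}
\Bigl|\sum_cx_i(c)-\mu_i\Bigr|\le\frac1{2\eps^2}\sum_c\Bigl|\sum_{j<i}s_j\,(\by_j(c)-1)\Bigr|\le\frac1{2\eps^2}\cdot\frac{2\|\bY-J\|}{\Delta}\le\eps^2\Delta.
\end{equation}
Adding~\eqref{eq:second} for the $d\le\Delta$ values of $i$ to~\eqref{eq:first} proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:marked}]
We have $f_{i+1}=f_i-s_iZ_i$, since $s_iZ_i$ is $0$ for a marked edge and $1$ otherwise. Also $f_i=\mu_i\rho_i=\mu_i(\rho_{i+1}+s_i)$. Together these give
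\[
\mu_{i+1}-\mu_i=\frac{s_i\,(\mu_i-Z_i)}{\rho_{i+1}}.
\]
By~\eqref{eq:rho}, $s_i/\rho_{i+1}\le1/(2\eps\Delta)$. Since $\mu_1=q$, Lemma~\ref{lem:track} implies, for every $i$,
\[
\mu_i\ \ge\ q-\frac{2\eps^2\Delta^2}{2\eps\Delta}\ \ge\ (1+4\eps)\Delta.
\]
A marked edge has $Z_i<(1+3\eps)\Delta$, so it contributes more than $\eps\Delta$ to the sum in Lemma~\ref{lem:track}. Hence $u$ has at most $2\eps\Delta$ marked edges.

Since $u$ was arbitrary, greedy colors the marked edges with at most $4\eps\Delta$ backup colors. By~\eqref{eq:params}, the largest color used is at most $q+4\eps\Delta\le(1+10\eps)\Delta$.
\end{proof}

\section{Randomized (Oblivious) Online Edge Coloring}\label{sec:oblivious}

Against an oblivious adversary we keep the algorithm and both lemmas. Only the union bound changes.

\begin{theorem}\label{thm:obl}
For known $n$ and $\Delta$, some randomized online algorithm edge-colors every obliviously chosen input with at most
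\[
\Delta+20\,\Delta^{6/7}(\log n+\Delta\log\Delta)^{1/14}
\]
colors, with probability at least $1-n^{-8}$.
\end{theorem}
\begin{proof}
Take $L=\log n+\Delta\log\Delta$, so that the stated bound equals $(1+10\eps)\Delta$. As before, we run greedy if $\eps>1/10$ and Algorithm~\ref{alg} otherwise. The input fixes its at most $n$ neighborhoods in advance. By Lemma~\ref{lem:balance}, the execution is unbalanced with probability at most
\[
n\cdot2\Delta^{5\Delta}\cdot n^{-9}\Delta^{-9\Delta}\le n^{-8}.
\]
Otherwise Lemma~\ref{lem:marked} applies.
\end{proof}

This gives the second bound in~\eqref{eq:known}. Put $\eta=(\log n)/\Delta^2$, so that the excess allowed there is $O(\Delta\eta^{1/32})$. If $\eta>1$, greedy suffices. If $\eta\le1$, the excess in Theorem~\ref{thm:obl} is at most
\[
20\Delta\Bigl(\eta^{1/14}+\Bigl(\frac{\log\Delta}{\Delta}\Bigr)^{1/14}\Bigr)=O\bigl(\Delta\,(\eta^{1/32}+\Delta^{-1/16})\bigr)=O(\Delta\eta^{1/32}),
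\]
where the last step uses $\eta\ge(\log2)/\Delta^2$.

\begin{thebibliography}{BBKTW94}

\bibitem[AMSZ03]{AMSZ03}
G.~Aggarwal, R.~Motwani, D.~Shah and A.~Zhu.
Switch scheduling via randomized edge coloring. FOCS 2003.

\bibitem[BBKTW94]{BBKTW94}
S.~Ben-David, A.~Borodin, R.~Karp, G.~Tardos and A.~Wigderson.
On the power of randomization in on-line algorithms. \emph{Algorithmica} 11, 1994.

\bibitem[BGW21]{BGW21}
S.~Bhattacharya, F.~Grandoni and D.~Wajc.
Online edge coloring algorithms via the nibble method. SODA 2021.

\bibitem[BMN92]{BMN92}
A.~Bar-Noy, R.~Motwani and J.~Naor.
The greedy algorithm is optimal for on-line edge coloring. \emph{Information Processing Letters} 44, 1992.

\bibitem[BMV26]{BMV26}
J.~Blikstad \textcircled{r} Y.~Maus \textcircled{r} T.~de Vos.
Deterministic edge coloring with few colors in CONGEST. arXiv:2603.02689, 2026.

\bibitem[BSVW24]{BSVW24}
J.~Blikstad, O.~Svensson, R.~Vintan and D.~Wajc.
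Online edge coloring is (nearly) as easy as offline. STOC 2024. arXiv:2402.18339.

\bibitem[BSVW25a]{BSVW25a}
J.~Blikstad, O.~Svensson, R.~Vintan and D.~Wajc.
Deterministic online bipartite edge coloring. SODA 2025. arXiv:2408.03661.

\bibitem[BSVW25b]{BSVW25b}
J.~Blikstad, O.~Svensson, R.~Vintan and D.~Wajc.
Online edge coloring: Sharp thresholds. FOCS 2025. arXiv:2507.21560.

\bibitem[CPW19]{CPW19}
I.~R.~Cohen, B.~Peng and D.~Wajc.
Tight bounds for online edge coloring. FOCS 2019. arXiv:1904.09222.

\bibitem[DGS25]{DGS25}
A.~Dudeja, R.~Goswami and M.~Saks.
Randomized greedy online edge coloring succeeds for dense and randomly-ordered graphs. SODA 2025. arXiv:2406.13000.

\bibitem[FK99]{FK99}
A.~Frieze and R.~Kannan.
Quick approximation to matrices and applications. \emph{Combinatorica} 19, 1999.

\bibitem[KLSST22]{KLSST22}
J.~Kulkarni, Y.~P.~Liu, A.~Sah, M.~Sawhney and J.~Tarnawski.
Online edge coloring via tree recurrences and correlation decay. STOC 2022. arXiv:2111.00721.

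\bibitem[MR02]{MR02}
M.~Molloy and B.~Reed.
\emph{Graph Colouring and the Probabilistic Method}. Springer, 2002.

\bibitem[SW21]{SW21}
A.~Saberi and D.~Wajc.
The greedy algorithm is not optimal for on-line edge coloring. ICALP 2021. arXiv:2105.06944.

\bibitem[Viz64]{Viz64}
V.~G.~Vizing.
On an estimate of the chromatic class of a $p$-graph. \emph{Diskret.\ Analiz} 3, 1964.

\end{thebibliography}

\end{document}
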